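# The Minimax Regret of Bidding in Repeated Pay-as-Bid Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a buyer who demands $M$ units in each of $T$ pay-as-bid auctions, faces adversarial competing bids, and observes only how many units she wins. Galgana and Golrezaei (2025) gave a regret upper bound of $\widetilde O(MT^{2/3})$ and a lower bound of $\Omega(M\sqrt T+M^{2/3}T^{2/3})$. We close this gap and show that neither bound is tight in general. For all $M$ and $T$, the minimax regret is
$$\widetilde\Theta\big(MT^{3/5}+M^{2/3}T^{2/3}\big).$$
The upper bound is attained by a polynomial-time algorithm that never bids above value. The lower bound holds even for i.i.d. competing bids.

We decompose a bid across its bid-quantity pairs, as Golrezaei and Sahoo (2025) did for value maximizers in uniform price auctions. We do so at several price resolutions simultaneously. The learner explores by inserting a small price step inside a pair, which compares two nearby prices with low variance. We also show that a learner restricted to one pair has regret $\Omega(MT^{2/3})$, and that our minimax rate persists when valuations are drawn from a known distribution.

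## 1. Introduction

A pay-as-bid, or discriminatory, auction awards identical units to the highest bids and charges each winning bid its own amount. The format is used to sell government debt and to procure electricity. These auctions are repeated frequently, so participants can learn from experience. Learning is difficult because the set of bid vectors is exponentially large and the payment reveals nothing beyond the number of units won.

In this paper, we ask how much profit a bidder must lose while learning from this *bandit feedback*. For a single unit, the answer is $\widetilde\Theta(T^{2/3})$ (Kleinberg and Leighton, 2003; Balseiro et al., 2019). For $M$ units, the bounds of Galgana and Golrezaei (2025) differ by a factor of $\min\{M^{1/3},T^{1/6}\}$, up to logarithms. This gap matters in the applications above, where the number of units can far exceed the number of auctions.

The question is whether bidding for many units helps the bidder learn. The known upper bound is $M$ times the single-unit rate, and so shows no benefit. We prove that there is a benefit, and that it stops growing at $M=T^{1/5}$.

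### 1.1 Our Contributions

| | Upper bound | Lower bound |
|---|---|---|
| Galgana and Golrezaei (2025) | $\widetilde O(MT^{2/3})$ | $\Omega(M\sqrt T+M^{2/3}T^{2/3})$ |
| This paper | $\widetilde O(MT^{3/5}+M^{2/3}T^{2/3})$ | $\Omega(MT^{3/5}+M^{2/3}T^{2/3})$ |

Throughout, tildes hide logarithmic factors in $M$ and $T$.

**Decomposing Bids at Several Resolutions (Section 3).** Golrezaei and Sahoo (2025) represent a strategy as a path in a directed acyclic graph (DAG), with one edge per bid-quantity pair and a reward that adds over edges. We round a bid vector to a sequence of dyadic grids and use one such path per grid. Edges of the coarsest path carry profits, and edges of the finer paths carry profit differences between adjacent prices (Lemma 3.2). Using pairs as coordinates lets one observation serve a whole run of equal bids.

**Learning to Bid (Section 4).** We give a polynomial-time algorithm with regret $\widetilde O(MT^{3/5}+M^{2/3}T^{2/3})$ (Theorem 4.2). Up to logarithms, this improves the previous bound by a factor of $\min\{M^{1/3},T^{1/15}\}$.

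The intuition is as follows. The units won always form a prefix, so neighboring units usually have the same outcome. To compare two prices at distance $h$, we randomize one unit's bid between them and subtract the outcome of its neighbor. On average, this *probe* has variance about $h+1/M$.

Suppose we aim to lose $\epsilon$ per unit per round. Probing costs about $h$ per unit, so it is affordable in an $\epsilon/h$ fraction of the rounds. Each of the $1/h$ prices then receives about $\epsilon T$ probes, which suffices if $\epsilon^3T\gtrsim h+1/M$. We use probes for $h\le\sqrt\epsilon$ and ordinary bandit estimates on the grid of spacing $\sqrt\epsilon$. Both succeed at $\epsilon\approx T^{-2/5}+(MT)^{-1/3}$.

**A Matching Lower Bound (Section 5).** Every algorithm has regret at least $\frac1{1600}\max\{MT^{3/5},(MT)^{2/3}\}$ on some i.i.d. instance (Theorem 5.1). In our instances, the best bid uses one unknown price for all units. A price step is informative only at positions where it is also expensive.

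**Extensions (Section 6).** The upper bound also holds against an adaptive adversary, and for i.i.d. valuations with a known distribution (Theorem 6.2). A learner who submits only one pair per round has regret $\Omega(MT^{2/3})$, even when a single pair is optimal (Theorem 6.1).

### 1.2 Managerial Insights

1. Large bidders learn faster per unit, up to a point. Their worst-case regret per unit falls like $M^{-1/3}T^{2/3}$ until it reaches $T^{3/5}$.
2. An interface that accepts only one price and one quantity can slow learning, even when it can express the best bid.
3. Disclosure remains valuable to large bidders. If competing bids are published, the regret per unit is $\widetilde\Theta(\sqrt T)$ (Galgana and Golrezaei, 2025). Our lower bound shows that scale cannot replace this information.

### 1.3 Related Work

**Learning in Multi-unit Auctions.** The closest work is Galgana and Golrezaei (2025), whose model we adopt. They decompose profit across units and run mirror descent on unit-price marginals. Our lower bound uses a different construction and does not rely on theirs. Golrezaei and Sahoo (2026) add budgets and changing valuations, on a fixed price grid.

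Potfer and Perchet (2025) compare pay-as-bid and uniform pricing under stochastic competition. They establish the exponent $2/3$ for a fixed number of units, without closing the gap in $M$. Their lower bound for uniform pricing makes it costly to separate two adjacent bids. Our construction uses this device at all positions at once. Uniform pricing is also studied by Brânzei et al. (2023) and Potfer et al. (2024), and for value maximizers by Golrezaei and Sahoo (2025).

**Chaining and Paired Prices.** Hierarchical estimation of differences appears in the algorithmic chaining of Cesa-Bianchi et al. (2017). Dai et al. (2026) obtain $\widetilde O(\sqrt T)$ regret in dynamic pricing with two choices per round, using estimates on a tree of price intervals. In our problem, different units face different thresholds, and a second price reduces the learner's profit.

**Online Combinatorial Optimization.** Entropy regularization of edge marginals is standard (Koolen et al., 2010; Audibert et al., 2014). Bubeck et al. (2017) use weighted entropies to handle different scales. Our optimistic treatment of rarely observed coordinates is related to implicit exploration (Kocák et al., 2014). The new ingredients here are the multi-resolution pairs, their weights, and the probe estimator.

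## 2. Model

**Preliminaries.** Let $\mathscr B$ be the set of non-increasing vectors in $[0,1]^M$. The bidder knows her marginal values $\mathbf v\in\mathscr B$. We write $\mathbb I[\cdot]$ for an indicator, $a^+=\max\{a,0\}$, and $\mathbf y\wedge\mathbf v$ for the coordinatewise minimum. Running times count real arithmetic operations, including logarithms.

### 2.1 Auction Format and Bidder's Behavior

The bidder submits $\mathbf b\in\mathscr B$ to an auction that sells at least $M$ units. Let $\beta_j\in[0,1]$ be the $j$th smallest bid that would win in her absence, so that $\beta_1\le\dots\le\beta_M$. Ties favor the bidder. Her allocation and profit are
$$x(\mathbf b;\boldsymbol\beta)=\sum_{j=1}^M\mathbb I[b_j\ge\beta_j],\qquad \Pi(\mathbf b;\boldsymbol\beta)=\sum_{j=1}^M(v_j-b_j)\,\mathbb I[b_j\ge\beta_j].$$
By monotonicity, she wins exactly the units $1,\dots,x$. A bid $\mathbf b\le\mathbf v$ is *safe* in the sense of Golrezaei and Sahoo (2025): its value covers its payment for all competing bids.

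### 2.2 Objective and Performance Metric

An oblivious adversary fixes $\boldsymbol\beta^1,\dots,\boldsymbol\beta^T$, possibly at random. The bidder knows $T$. In round $t$ she submits $\mathbf b^t$ and observes only $x(\mathbf b^t;\boldsymbol\beta^t)$. Her regret is
$$\mathsf{REG}=\sup_{\mathbf b\in\mathscr B}\ \mathbb E\sum_{t=1}^T\big(\Pi(\mathbf b;\boldsymbol\beta^t)-\Pi(\mathbf b^t;\boldsymbol\beta^t)\big).\tag{1}$$
The minimax regret is the infimum, over algorithms, of the worst case of (1) over valuations and adversaries. We set
$$\delta=\max\{T^{-2/5},(MT)^{-1/3}\},\qquad \Lambda=\ln(3MT),$$
so that $\delta MT=\max\{MT^{3/5},(MT)^{2/3}\}$.

## 3. Decomposing Bids at Several Resolutions

### 3.1 Capped Bids

Our algorithm chooses $\mathbf y\in\mathscr B$ and submits the safe bid $\mathbf y\wedge\mathbf v$. Fix a round. Put $\theta_j=\beta_j$ if $\beta_j\le v_j$, and $\theta_j=2$ otherwise. With $\theta_0=0$ and $\theta_{M+1}=2$, this sequence is non-decreasing. Define
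$$W(j,y)=\mathbb I[y\ge\theta_j],\qquad g_j(y)=(v_j-y)^+,\qquad u(j,y)=g_j(y)W(j,y),$$
and let $U(\mathbf y)=\sum_{j=1}^Mu(j,y_j)$.

**Lemma 3.1.** *Submitting $\mathbf y\wedge\mathbf v$ earns $U(\mathbf y)\ge\Pi(\mathbf y;\boldsymbol\beta)$ and reveals $W(j,y_j)$ for every $j$. For $0\le a\le a'\le1$,*
$$-(a'-a)\le u(j,a')-u(j,a)\le W(j,a')-W(j,a).\tag{2}$$

*Proof.* We have $\min\{y_j,v_j\}\ge\beta_j$ if and only if $y_j\ge\theta_j$. So $W(j,y_j)=\mathbb I[x\ge j]$, and a unit that is won earns $g_j(y_j)$. The $j$th terms of $U(\mathbf y)$ and $\Pi(\mathbf y;\boldsymbol\beta)$ agree if $y_j\le v_j$. Otherwise the first is zero and the second is nonpositive. Finally, (2) holds because $W(j,\cdot)$ is a non-decreasing indicator, while $g_j$ is non-increasing, $1$-Lipschitz and $[0,1]$-valued. ∎

### 3.2 Bid-Quantity Pairs on Dyadic Grids

Fix an integer $n\ge1$ and let $\epsilon=4^{-n}$. For each *level* $\ell\in\{0,\dots,n\}$, define
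$$h_\ell=2^{-n-\ell},\qquad G_\ell=\{h_\ell,2h_\ell,\dots,1\}.$$
Thus $h_0=\sqrt\epsilon$ and $h_n=\epsilon$. Let $\mathscr B_\epsilon=\mathscr B\cap G_n^M$, and let $\lceil a\rceil_\ell$ be $a$ rounded up to a multiple of $h_\ell$. For $\mathbf b\in\mathscr B_\epsilon$, put $b^{(\ell)}_j=\lceil b_j\rceil_\ell$ and $b^{(\ell)}_{M+1}=0$.

Call a price $p\in G_\ell$ *active* at level $\ell$ if $\ell=0$ or $p/h_\ell$ is odd. For $\ell\ge1$, passing from $\mathbf b^{(\ell)}$ to $\mathbf b^{(\ell-1)}$ raises the active prices by $h_\ell$ and leaves the others unchanged.

**Definition 1 (Edges).** An *edge* is a tuple $e=(\ell,S,p,p')$, where $S\subseteq[M]$ is a nonempty interval, $p$ is active at level $\ell$, and $p'\in G_\ell\cup\{0\}$ is smaller than $p$. We write $e\in\mathbf b$ if
$$S=\{j:b^{(\ell)}_j=p\}\quad\text{and}\quad b^{(\ell)}_{\max S+1}=p'.$$
The *weight* of $e$ is $w(e)=|S|+M(p-p')$.

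An edge of $\mathbf b$ is therefore a bid-quantity pair of $\mathbf b^{(\ell)}$, together with the next price. We write $S_e$ for its interval and $\mathcal E$ for the set of all edges. Note that
$$|\mathcal E|\le(n+1)M^2/\epsilon^2,\qquad \max\{|S_e|,Mh_\ell\}\le w(e)\le2M.$$
The *loss* of an edge is
$$f(e)=\begin{cases}\sum_{j\in S}\big(1-u(j,p)\big),&\ell=0,\\[2pt] \sum_{j\in S}\big(u(j,p+h_\ell)-u(j,p)\big),&\ell\ge1.\end{cases}$$

**Lemma 3.2.** *For every $\mathbf b\in\mathscr B_\epsilon$,*
$$\sum_{e\in\mathbf b}f(e)=M-U(\mathbf b),\qquad \sum_{e\in\mathbf b}w(e)\le2M(n+1).$$

*Proof.* The losses at level $0$ sum to $M-U(\mathbf b^{(0)})$. Those at level $\ell\ge1$ sum to $U(\mathbf b^{(\ell-1)})-U(\mathbf b^{(\ell)})$. The total telescopes, and $\mathbf b^{(n)}=\mathbf b$. At each level, the intervals are disjoint and the drops $p-p'$ sum to at most $1$. This gives the second claim. ∎

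## 4. Learning to Bid

Let $\mathbf 1_{\mathbf b}\in\{0,1\}^{\mathcal E}$ indicate the edges of $\mathbf b$, and let $\mathcal Q$ be the convex hull of these vectors. A distribution $\mu$ on $\mathscr B_\epsilon$ has *marginals* $q=\mathbb E_\mu\mathbf 1_{\mathbf b}\in\mathcal Q$. We first optimize over $\mathcal Q$ offline, and then use that procedure online.

### 4.1 Offline Setting

The paths at different levels must come from the same bid vector. Their intervals are nested, so this constraint can be handled by dynamic programming.

**Theorem 4.1.** *For any $c:\mathcal E\to\mathbb R$, a minimizer of $\sum_{e\in\mathbf b}c(e)$ over $\mathscr B_\epsilon$ can be computed in $\mathrm{poly}(M,1/\epsilon)$ time.*

The proof is in Appendix A.1.

### 4.2 Online Setting

**Parameters.** If $\Lambda^{5/3}\delta\ge1$, the bidder bids zero. Her regret is then at most $MT$, which meets the bound below. Otherwise, choose $n\ge1$ so that
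$$\tfrac14\Lambda^{5/3}\delta<\epsilon=4^{-n}\le\Lambda^{5/3}\delta,$$
and set
$$L=n+2,\qquad \eta=\min\Big\{\frac{\epsilon^{3/2}}{4L},\frac{M\epsilon^2}{L^2\Lambda}\Big\},\qquad \tau=4L\eta,\qquad \xi=\frac{\eta\epsilon}{|\mathcal E|}.$$
Then $\tau\le\epsilon^{3/2}$, and both $L$ and $\ln(1/\xi)$ are $O(\Lambda)$. Our regularizer is
$$\Psi(q)=\sum_{e\in\mathcal E}w(e)\,(q(e)+\xi)\ln(q(e)+\xi).$$

**Cells and Probing Rates.** A *cell* is a triple $z=(\ell,j,p)$ with $j\in[M]$ and $p$ active at level $\ell$. We write $z\in e$ if $e$ has level $\ell$ and price $p$, and $j\in S_e$. Given marginals $q$, define
$$\rho(z)=\sum_{e\ni z}\frac{q(e)}{w(e)},\qquad \gamma(z)=\begin{cases}\min\Big\{1,\max\Big\{h_0,\dfrac{\epsilon}{M\rho(z)}\Big\}\Big\},&\ell=0,\\[6pt] \epsilon/h_\ell,&\ell\ge1.\end{cases}$$
At level $0$, we take $\gamma(z)=1$ if $\rho(z)=0$. In all cases, $\epsilon/h_\ell\le\gamma(z)\le1$.

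The *ceiling* of an edge is $\bar p=p$ at level $0$, and $\bar p=p+h_\ell$ at level $\ell\ge1$.

---

**Algorithm 1: Learning to Bid with Probes.** In each round $t$:

1. **UPDATE.** Let $\bar q^t$ minimize $\Psi_t(q)=\Psi(q)+\eta\sum_{s<t}\langle\hat f^s,q\rangle$ over $\mathcal Q$. Compute a distribution $\mu^t$ whose marginals satisfy $\|q^t-\bar q^t\|_\infty\le\xi$. Compute $\rho$ and $\gamma$ from $q^t$.
2. **SAMPLE.** Draw $\mathbf b\sim\mu^t$. Independently, draw one of the $L$ *modes* $\{\mathrm{plain},0,\dots,n\}$ uniformly. Set $\mathbf a=\mathbf b$.
3. **SELECT.**
   - In plain mode, select nothing.
   - In mode $0$, select at most one unit in each level-$0$ edge $(0,S,p,p')\in\mathbf b$. Unit $j\in S$ is selected with probability $\gamma(0,j,p)/|S|$.
   - In mode $\ell\ge1$, select nothing with probability $1-\epsilon/h_\ell$. Otherwise, reset $\mathbf a=\mathbf b^{(\ell)}$ and select one uniformly random unit in each level-$\ell$ edge of $\mathbf b$.
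4. **PROBE.** Start from $\mathbf y=\mathbf a$. For each edge $e$ with a selected unit $j$, raise the bids of the units of $S_e$ that precede $j$ to the ceiling $\bar p$. Draw a fresh uniform sign $\sigma\in\{-1,1\}$. If $\sigma=1$, also raise $y_j$ to $\bar p$.
5. **SUBMIT.** Bid $\mathbf y\wedge\mathbf v$, observe $x$, and compute $\hat f^t$ by (3).

---

**Estimates.** Put $X_i=\mathbb I[x\ge i]$ for $i\in[M+1]$. Suppose unit $j$ is selected in $e=(\ell,S,p,p')$. We then say that $z=(\ell,j,p)$ is *probed through* $e$. Its *control* is the unit $j'=j-1$ if $j=\max S$ and $|S|\ge2$, and $j'=j+1$ otherwise. Define
$$Z=2\sigma\big(g_j(y_j)X_j-g_j(\bar p)X_{j'}\big),\qquad D(z)=\frac{L|S|}{w(e)\gamma(z)\rho(z)}\,Z.$$
For cells that are not probed, $D(z)=0$.

For a level-$0$ cell $z=(0,j,p)$, define
$$A(z)=\frac{L\,(1-u(j,b_j))}{w(e)\rho(z)}$$
if the mode is plain and $z\in e\in\mathbf b$. Otherwise, $A(z)=0$.

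The quantity $A(z)$ measures the loss at the price actually bid. Subtracting $D(z)$ converts it to the loss at the coarse price $p$. The learner can therefore estimate coarse losses without paying to round her bid in every round.

Finally, the *reliable* cells of an edge are
$$R(e)=\{z\in e:\ w(e)\gamma(z)\rho(z)\ge\tau\}.$$
We treat the other cells optimistically. For every $e\in\mathcal E$, let
$$\hat f(e)=\begin{cases}\sum_{z\in R(e)}\big(A(z)-D(z)\big),&\ell=0,\\[2pt] \sum_{z\in R(e)}D(z)-h_\ell\big(|S_e|-|R(e)|\big),&\ell\ge1.\end{cases}\tag{3}$$

**Theorem 4.2.** *Algorithm 1 submits only safe bids, runs in $\mathrm{poly}(M,T)$ time, and achieves*
$$\mathsf{REG}=O\Big(\big(MT^{3/5}+M^{2/3}T^{2/3}\big)\ln^{5/3}(3MT)\Big).$$

### 4.3 Proof of Theorem 4.2

In Steps 1–3, fix a round and condition on its competing bids and on the past. The distribution $\mu$, with marginals $q$, is arbitrary. Omitted proofs are in Appendix A.

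**Step 1. The Cost of Probing.**

**Lemma 4.3.** *The vector $\mathbf y$ lies in $\mathscr B_\epsilon$ and satisfies $\mathbf y\ge\mathbf b$ and $\mathbb E\|\mathbf y-\mathbf b\|_1\le3\epsilon M$.*

By (2), probing costs at most $3\epsilon M$ in expectation.

**Step 2. A Unit and Its Control Rarely Disagree.** For a cell $z=(\ell,j,p)$, define
$$\chi(z)=\frac{\mathbb I[p\ge\theta_{j-1}-h_\ell]}{1+M(p-\theta_{j+1}-h_\ell)^+}.$$
The next lemma is the source of the improvement. A level has about $M/h_\ell$ cells, but they contribute only $\widetilde O(M+1/h_\ell)$ in total.

**Lemma 4.4.** *Whenever $z$ is probed through $e$,*
$$\frac{|S_e|}{w(e)}\,|X_j-X_{j'}|\le\chi(z).$$
*Moreover, the sum of $\chi(z)$ over the cells of level $\ell$ is at most $4M+5\Lambda/h_\ell$.*

*Proof.* Write $e=(\ell,S,p,p')$ and $h=h_\ell$. All bids $y_i$ with $i\in S$ lie in $[p-h,p+h]$. The next bid, if there is one, is at least $p'-h$.

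Suppose $X_j\ne X_{j'}$, and let $i=\min\{j,j'\}\in S$. Unit $i$ is won and unit $i+1$ is not. Hence $\theta_{j-1}\le\theta_i\le p+h$, so the numerator of $\chi(z)$ is $1$.

- If $j'\in S$, then $\theta_{j+1}\ge\theta_{i+1}>p-h$. So $\chi(z)=1$, and the claim follows from $|S|\le w(e)$.
- If $j'\notin S$, then $S=\{j\}$ and $\theta_{j+1}>p'-h$. This also holds for $j=M$, since $\theta_{M+1}=2$. Thus $w(e)=1+M(p-p')\ge1+M(p-\theta_{j+1}-h)^+$, which gives the claim.

For the sum, fix $j$. The interval $[\theta_{j-1}-h,\theta_{j+1}+h]$ contains at most $(\theta_{j+1}-\theta_{j-1})/h+3$ grid points. Points to its left contribute nothing. Points to its right contribute at most
$$1+\sum_{i=1}^{1/h}\frac1{1+Mih}\le1+\frac{\ln(1+M)}{Mh}.$$
Now sum over $j$, using $\sum_j(\theta_{j+1}-\theta_{j-1})\le4$ and $4+\ln(1+M)\le5\Lambda$. ∎

The second case explains the term $M(p-p')$ in the weight. An isolated unit has a poor control, and the weight lowers its learning rate accordingly.

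**Step 3. Bias and Second Moment.**

**Lemma 4.5.** *There are nonnegative numbers $\mathrm{bias}(e)$ and $\mathrm{mom}(e)$, determined by $q$ and $W$, with the following properties for all non-increasing $1$-Lipschitz functions $g_j:[0,1]\to[0,1]$.*

*(a) $|\hat f(e)|\le w(e)/\eta$.*

*(b) $f(e)-\mathrm{bias}(e)\le\mathbb E\hat f(e)\le f(e)$, and $\sum_eq(e)\,\mathrm{bias}(e)\le3\epsilon M$.*

*(c) $\mathbb E[\hat f(e)^2]\le\mathrm{mom}(e)$, and $\eta\sum_eq(e)\,\mathrm{mom}(e)/w(e)\le121\epsilon M$.*

**Step 4. Regret on the Estimates.**

**Lemma 4.6.** *The UPDATE step can be implemented in $\mathrm{poly}(M,T)$ time. On every sample path and for every $q\in\mathcal Q$,*
$$\sum_{t=1}^T\langle\hat f^t,q^t-q\rangle\le\frac{2ML\ln(2/\xi)}\eta+\eta\sum_{t=1}^T\sum_e\frac{q^t(e)\hat f^t(e)^2}{w(e)}+6\epsilon MT.$$

To finish, fix $\mathbf b^*\in\mathscr B$ and round its entries up to $G_n$, obtaining $\mathbf b^\circ\in\mathscr B_\epsilon$. By Lemma 3.1, $\Pi(\mathbf b^*;\boldsymbol\beta^t)\le U^t(\mathbf b^\circ)+\epsilon M$. Let $\mathbb E_t$ denote the conditional expectation used in Steps 1–3. Lemmas 3.2, 4.3 and 4.5(b) give
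$$\begin{aligned}\Pi(\mathbf b^*;\boldsymbol\beta^t)-\mathbb E_tU^t(\mathbf y^t)&\le\langle f^t,q^t-\mathbf 1_{\mathbf b^\circ}\rangle+4\epsilon M\\&\le\mathbb E_t\langle\hat f^t,q^t-\mathbf 1_{\mathbf b^\circ}\rangle+7\epsilon M.\end{aligned}$$
Summing over $t$ and applying Lemmas 4.6 and 4.5(c), we obtain
$$\mathsf{REG}\le134\,\epsilon MT+\frac{2ML\ln(2/\xi)}\eta=O\big(\epsilon MT+M\Lambda^3\epsilon^{-3/2}+\Lambda^5\epsilon^{-2}\big).\tag{4}$$
The definition of $\delta$ gives $\delta^{-3/2}\le\delta T$ and $\delta^{-2}\le\delta MT$. Since $\epsilon=\Theta(\Lambda^{5/3}\delta)$, each term in (4) is $O(\Lambda^{5/3}\delta MT)$. ∎

## 5. A Matching Lower Bound

**Theorem 5.1.** *Let $M,T\ge1$ and $\mathbf v=(1,\dots,1)$. For every algorithm, there is a distribution of i.i.d. competing bids under which*
$$\mathsf{REG}\ge\frac1{1600}\max\{MT^{3/5},\,M^{2/3}T^{2/3}\}.$$

Together with Theorem 4.2, this determines the minimax regret up to a factor of $O(\ln^{5/3}(3MT))$.

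### 5.1 Proof of Theorem 5.1

**Step 1. Constructing the Instances.** Fix an integer $K\ge2$ and $0<\Delta\le1/(12K)$. Use the prices $p_i=i/(2K)$ for $i=0,\dots,K$, and put
$$s_j=\frac{2j-M-1}{6M},\qquad \phi_j=\frac{\min\{j,M+1-j\}}M.$$
On these prices, define a base instance $0$ and perturbed instances $k\in[K]$ by
$$F^0_j(p)=\frac1{3(1-p)}-s_j,\qquad F^k_j(p)=F^0_j(p)+\Delta\phi_j\,\mathbb I[p=p_k].$$
The base instance satisfies
$$\frac16\le F_j^0\le\frac56,\qquad F^0_j(p_{i+1})-F^0_j(p_i)\ge\frac1{6K},\qquad F^0_j-F^0_{j+1}=\frac1{3M}.\tag{5}$$
Also, $0\le\phi_j\le1$ and $|\phi_j-\phi_{j+1}|\le1/M$. So each $F^k_j(p)$ lies in $[0,1]$, increases in $p$, and decreases in $j$.

To sample from instance $k$, draw $\zeta$ uniformly from $[0,1]$. Let $\beta_j$ be the least $p_i$ with $F_j^k(p_i)\ge\zeta$, or $1$ if there is none. Then $\boldsymbol\beta$ is non-decreasing and $\mathbb P(\beta_j\le p_i)=F_j^k(p_i)$.

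We may assume that the algorithm uses only the prices $p_i$. To see this, round every bid down to this set. A bid below $1$ keeps its outcome and costs no more. A bid of $1$ earned nothing, so rounding it cannot reduce the profit. The original allocation is the maximum of the new allocation and the number of original bids equal to $1$. Hence the original algorithm can still be simulated.

**Step 2. The Cost of a Price Step.** We have $\sum_{i\le j}s_i=-j(M-j)/(6M)$. Summation by parts shows that the expected profit of $\mathbf b$ in instance $k\in[K]$ is
$$\frac M3-r(\mathbf b)+\Delta(1-p_k)\sum_{j:\,b_j=p_k}\phi_j,\qquad r(\mathbf b)=\sum_{j=1}^{M-1}\frac{j(M-j)}{6M}(b_j-b_{j+1}).\tag{6}$$
In instance $0$, it is $M/3-r(\mathbf b)$. So every constant bid is optimal in instance $0$, and the constant bid $p_k$ is optimal in instance $k$.

Let $P_k$ be the law of the bids and allocations over the $T$ rounds in instance $k$, and let $R_k$ be the regret in that instance. In particular, $R_0=\mathbb E_0\sum_tr(\mathbf b^t)$.

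**Step 3. The Information in a Price Step.** Let $\kappa=\min\{M,K\}$. For a fixed bid $\mathbf b$, let $\pi^k$ be the law of the allocation in instance $k$.

**Lemma 5.2.** *For every $\mathbf b$,*
$$\sum_{k=1}^K\mathrm{KL}(\pi^0\|\pi^k)\le30\Delta^2+1152\,\Delta^2\,\frac{\kappa K}M\,r(\mathbf b).$$

*Proof.* We have $\pi^k_j=F^k_j(b_j)-F^k_{j+1}(b_{j+1})$, with the conventions $F^k_0\equiv1$ and $F^k_{M+1}\equiv0$. Put $I_j=\sum_k(\pi_j^k-\pi_j^0)^2/\pi^0_j$. We bound $I_j$ using (5).

- *$j\in\{0,M\}$.* Here $\pi^0_j\ge1/6$. At most one $k$ changes this probability, by at most $\Delta$. So $I_j\le6\Delta^2$.
- *$0<j<M$ and $b_j=b_{j+1}$.* Here $\pi_j^0=1/(3M)$. At most one $k$ changes it, by at most $\Delta/M$. So $I_j\le3\Delta^2/M$.
- *$0<j<M$ and $b_j>b_{j+1}$.* Here $\pi_j^0\ge\frac1{3M}+\frac1{6K}\ge\frac1{6\kappa}$. At most two values of $k$ change it, by $\Delta\phi_j$ and $\Delta\phi_{j+1}$ respectively. With $m_j=\min\{j,M-j\}$, both $\phi_j$ and $\phi_{j+1}$ are at most $\min\{1,2m_j/M\}$. So $I_j\le24\Delta^2\kappa m_j/M$.

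An index of the third kind contributes at least $m_j/(24K)$ to $r(\mathbf b)$. Therefore
$$\sum_jI_j\le15\Delta^2+576\Delta^2\kappa Kr(\mathbf b)/M.$$
In all three cases, $\Delta\le1/(12K)$ ensures that $\pi^k_j\ge\pi_j^0/2$. The lemma follows from $\mathrm{KL}(\pi^0\|\pi^k)\le\sum_j(\pi^0_j-\pi^k_j)^2/\pi^k_j$. ∎

By the chain rule for relative entropy,
$$\frac1K\sum_{k=1}^K\mathrm{KL}(P_0\|P_k)\le\frac{30\Delta^2T}K+\frac{1152\,\Delta^2\kappa R_0}M.\tag{7}$$

**Step 4. Choosing the Parameters.** We use the following form of the standard testing argument of Auer et al. (2002). Its proof is in Appendix B.

**Lemma 5.3.** *Let $\mathcal K\subseteq[K]$ with $|\mathcal K|\ge2$. If the average of $\mathrm{KL}(P_0\|P_k)$ over $k\in\mathcal K$ is at most $1/8$, then $R_k\ge\Delta MT/32$ for some $k\in\mathcal K$.*

Take $K=\lceil\delta^2T\rceil+1$ and $\Delta=\delta/50$. Since $\delta^2T\ge1$, we have $\delta^2T\le K\le3\delta^2T$. Since $\delta^3T\le1$, we have $\Delta K\le3/50<1/12$, as required.

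We also have $\delta^3T\kappa\le3$. If $\delta=T^{-2/5}$, this follows from $\delta^3TK\le3\delta^5T^2=3$. Otherwise it follows from $\delta^3TM=1$.

If $R_0\ge\Delta MT$, the theorem holds for instance $0$. If not, the right side of (7) is at most $30/50^2+3456/50^3<1/8$. Lemma 5.3 then gives an instance with regret at least $\delta MT/1600$. ∎

## 6. Extensions

### 6.1 Adaptive Adversary

Suppose $\boldsymbol\beta^t$ may depend on the bids submitted before round $t$. Steps 1–3 of Section 4.3 condition on the past and on $\boldsymbol\beta^t$, and Step 4 holds on every sample path. So Theorem 4.2 holds unchanged for the regret (1), in which the supremum is outside the expectation.

### 6.2 Bidding with a Single Pair

A probe splits one bid-quantity pair into two. Without a second pair, the improvement is impossible.

**Theorem 6.1.** *Let $\mathbf v=(1,\dots,1)$, and suppose an algorithm submits only bids of the form $(p,\dots,p,0,\dots,0)$. Then $\mathsf{REG}\ge MT^{2/3}/3200$ on some i.i.d. instance in which a constant bid is optimal.*

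### 6.3 Time Varying Valuations

Suppose that $\mathbf v^t$ is drawn independently in each round from a known distribution $(\lambda_{\mathbf v})$ on a finite set $\mathcal V\subseteq\mathscr B$. The bidder sees $\mathbf v^t$ before bidding, and the competing bids are a fixed sequence. The regret against the best map from valuations to bids is
$$\mathsf{REG}_{sto}=\sum_{\mathbf v\in\mathcal V}\lambda_{\mathbf v}\sup_{\mathbf b\in\mathscr B}\sum_{t=1}^T\Pi_{\mathbf v}(\mathbf b;\boldsymbol\beta^t)-\mathbb E\sum_{t=1}^T\Pi_{\mathbf v^t}(\mathbf b^t;\boldsymbol\beta^t).$$
We combine our estimates with the cross-learning idea of Balseiro et al. (2019).

**Theorem 6.2.** *There is an algorithm with running time $\mathrm{poly}(M,T,|\mathcal V|)$ for which $\mathsf{REG}_{sto}$ satisfies the bound of Theorem 4.2, independently of $|\mathcal V|$.*

This algorithm does not cap its bids, so it may bid slightly above value. Theorem 5.1 provides the matching lower bound. The proofs of Theorems 6.1 and 6.2 are in Appendix C.

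## 7. Conclusion and Open Problems

We showed that the minimax regret in repeated pay-as-bid auctions with bandit feedback is $\widetilde\Theta(MT^{3/5}+M^{2/3}T^{2/3})$. Both bounds reflect the same tradeoff: a step in the bid curve reduces noise, and its cost grows with its height.

Several questions remain. We have not determined the logarithmic factor. Our running time is a polynomial of high degree, and a practical algorithm with the same guarantee would be useful. It is also open whether the rate survives when the valuation distribution is unknown, and how it changes when the learner and the benchmark are both limited to $m\ge2$ pairs.

## A. Omitted Proofs from Section 4

### A.1 Proof of Theorem 4.1

Extend $c$ by zero to tuples with inactive prices. Consider a level $\ell$, a price $p\in G_\ell$, a nonempty interval $S$, and $a,a'\in G_n\cup\{0\}$ with $a'\le p-h_\ell<a\le p$.

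Let $C_\ell(p,S,a,a')$ be the least total cost of the edges of levels $\ell,\dots,n$ inside $S$. The minimum is over non-increasing assignments of bids from $G_n\cap(p-h_\ell,p]$ to $S$ that start with $a$, when the bid following $S$ is $a'$. Infeasible arguments have value $+\infty$.

At the finest level, $C_n(p,S,p,a')=c(n,S,p,a')$. For $\ell<n$, the bids lie in the upper half of the price interval, in its lower half, or in both. With $p^-=p-h_{\ell+1}$, this gives
$$\begin{aligned}C_\ell(p,S,a,a')=c(\ell,S,p,\lceil a'\rceil_\ell)+\min\Big\{&C_{\ell+1}(p,S,a,a'),\ C_{\ell+1}(p^-,S,a,a'),\\ &\min_{S_1,S_2,a''}\big[C_{\ell+1}(p,S_1,a,a'')+C_{\ell+1}(p^-,S_2,a'',a')\big]\Big\}.\end{aligned}$$
Here $(S_1,S_2)$ ranges over the splits of $S$ into a nonempty prefix and a nonempty suffix, and $a''\in G_n$.

Now form a DAG with nodes $(i,a)\in[M]\times G_n$ and sink $(M+1,0)$. For $i<i'$, the arc $(i,a)\to(i',a')$ has length $C_0(\lceil a\rceil_0,\{i,\dots,i'-1\},a,a')$. Every bid vector is a concatenation of its level-$0$ intervals, and each of its edges lies inside one of them. So a shortest path from the nodes $(1,a)$ to the sink gives a minimizer. The table and the DAG have polynomial size. ∎

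### A.2 Proof of Lemma 4.3

Bids are only raised, so $\mathbf y\ge\mathbf b$. In a probed edge, a prefix of the interval is raised to $\bar p\le1$. All entries of $\mathbf a$ inside the interval are at most $\bar p$, and all entries before it are at least $\bar p$. Hence $\mathbf y$ is non-increasing.

We bound the expected increase in each mode. In plain mode it is zero. In mode $\ell\ge1$, the bid changes with probability at most $\epsilon/h_\ell$, and then $\mathbf y\le\mathbf b^{(\ell-1)}$. The expected increase is at most $(\epsilon/h_\ell)\cdot2h_\ell M=2\epsilon M$.

In mode $0$, an edge $e\in\mathbf b$ is probed with probability $\sum_{z\in e}\gamma(z)/|S_e|$. Its bids then rise by at most $h_0|S_e|$ in total. Put $m(z)=\sum_{e\ni z}q(e)$. The expected increase is at most $h_0\sum_z\gamma(z)m(z)$, where the sum is over the $M/h_0$ cells of level $0$.

Since $w(e)\le2M$, we have $m(z)\le2M\rho(z)$. Therefore $\gamma(z)m(z)\le h_0m(z)+2\epsilon$. As $\sum_zm(z)=M$, the expected increase is at most $h_0^2M+2\epsilon M=3\epsilon M$. ∎

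### A.3 Proof of Lemma 4.5

For each level and price, $\mathbf b$ contains at most one edge $e'$. So in the sums defining $\hat f(e)$, at most one $D(z)$ is nonzero, and the nonzero terms $A(z)$ all belong to a single edge $e'$.

**Part (a).** For $z\in R(e)$,
$$\frac1{\rho(z)}\le\frac1{\gamma(z)\rho(z)}\le\frac{w(e)}\tau.$$
Using $|Z|\le2$, $|S_{e'}|\le w(e')$ and $\tau=4L\eta$, we get
$$\Big|\sum_{z\in R(e)}D(z)\Big|\le\frac{w(e)}{2\eta},\qquad 0\le\sum_{z\in R(e)}A(z)\le\frac{w(e)}{4\eta}.$$
The remaining term in (3) has magnitude at most $w(e)\le w(e)/(2\eta)$. This proves (a).

**Part (b).** Fix $z=(\ell,j,p)$ with $\rho(z)>0$. Define a probability distribution on bid vectors by
$$\nu_z(\mathbf b)=\frac{\mu(\mathbf b)}{w(e')\rho(z)}\quad\text{if }z\in e'\in\mathbf b,$$
and $\nu_z(\mathbf b)=0$ if there is no such $e'$.

Given $\mathbf b$ with $z\in e'\in\mathbf b$, the cell $z$ is probed with probability $\gamma(z)/(L|S_{e'}|)$. The bid of the control does not depend on the sign $\sigma$ of this probe, and hence neither does $X_{j'}$. Averaging over $\sigma$ alone therefore gives
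$$\mathbb E_\sigma Z=u(j,\bar p)-u(j,a_j).$$
For $\ell\ge1$ we have $a_j=p$, so $\mathbb ED(z)=u(j,p+h_\ell)-u(j,p)$. For $\ell=0$ we have $a_j=b_j$, so
$$\mathbb ED(z)=u(j,p)-\mathbb E_{\nu_z}u(j,b_j),\qquad \mathbb EA(z)=1-\mathbb E_{\nu_z}u(j,b_j).$$
Thus $\mathbb E[A(z)-D(z)]=1-u(j,p)$. Reliable cells are therefore estimated without bias.

An unreliable cell contributes to $f(e)-\mathbb E\hat f(e)$ the amount $1-u(j,p)$ at level $0$, and $u(j,p+h_\ell)-u(j,p)+h_\ell$ at level $\ell\ge1$. By (2), this amount lies in $[0,d(z)]$, where
$$d(z)=\begin{cases}1,&\ell=0,\\ W(j,p+h_\ell)-W(j,p)+h_\ell,&\ell\ge1.\end{cases}$$
Set $\mathrm{bias}(e)=\sum_{z\in e,\,z\notin R(e)}d(z)$. This gives the two-sided bound on $\mathbb E\hat f(e)$.

If $z$ is unreliable for $e$ and $\rho(z)>0$, then $1<\tau/(w(e)\gamma(z)\rho(z))$. Multiplying by $q(e)$ and summing gives
$$\sum_{e\ni z:\ z\notin R(e)}q(e)\le\frac\tau{\gamma(z)}.\tag{8}$$
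This also holds when $\rho(z)=0$, since the left side is then zero.

At level $0$, if $\gamma(z)<1$, then
$$w(e)\gamma(z)\rho(z)\ge Mh_0\cdot\frac\epsilon M=\epsilon^{3/2}\ge\tau.$$
So unreliable cells have $\gamma(z)=1$. By (8), level $0$ contributes at most $\tau M/h_0\le\epsilon M$ to $\sum_eq(e)\,\mathrm{bias}(e)$.

At level $\ell\ge1$, the values $d(z)$ sum to at most $2$ for each unit. By (8), these levels contribute at most
$$\sum_{\ell\ge1}\frac{2M\tau h_\ell}\epsilon\le\frac{2M\tau h_0}\epsilon\le2\epsilon M.$$
This proves (b).

**Part (c).** Since $|y_j-\bar p|\le h_\ell$, we have $|Z|\le2|X_j-X_{j'}|+2h_\ell$. By Lemma 4.4, a probe of $z$ through $e'$ satisfies
$$\frac{|S_{e'}|}{w(e')}Z^2\le8\big(\chi(z)+h_\ell^2\big).$$
Hence, for $\rho(z)>0$,
$$\begin{aligned}\mathbb E[D(z)^2]&=\frac L{\gamma(z)\rho(z)^2}\sum_{e'\ni z}\frac{q(e')}{w(e')}\,\mathbb E\Big[\frac{|S_{e'}|}{w(e')}Z^2\ \Big|\ z\text{ is probed through }e'\Big]\\&\le\frac{8L(\chi(z)+h_\ell^2)}{\gamma(z)\rho(z)}.\end{aligned}$$

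Next, let $e$ have level $0$. Suppose the mode is plain and $e'\in\mathbf b$ has the same level and price as $e$. By Cauchy–Schwarz and $|S_{e'}|\le w(e')$,
$$\Big(\sum_{z\in R(e)}A(z)\Big)^2\le\sum_{z\in R(e),\ z\in e'}\frac{L^2}{w(e')\rho(z)^2}.$$
This event has probability $q(e')/L$. Summing over $e'$ shows that the square has expectation at most $\sum_{z\in R(e)}L/\rho(z)$.

Using $(a+b)^2\le2a^2+2b^2$, we may therefore take
$$\mathrm{mom}(e)=2\sum_{z\in R(e)}\frac{8L(\chi(z)+h_\ell^2)}{\gamma(z)\rho(z)}+\begin{cases}2\sum_{z\in R(e)}L/\rho(z),&\ell=0,\\ 2h_\ell^2|S_e|^2,&\ell\ge1.\end{cases}$$
Multiply by $q(e)/w(e)$ and sum over $e$. The denominators $\rho(z)$ cancel, because $\sum_{e\ni z}q(e)/w(e)=\rho(z)$.

By Lemma 4.4 and $\gamma(z)\ge\epsilon/h_\ell$, the first term contributes at most
$$\frac{16Lh_\ell}\epsilon\Big(4M+\frac{5\Lambda}{h_\ell}+Mh_\ell\Big)\le\frac{80L}\epsilon(Mh_\ell+\Lambda)$$
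at level $\ell$. The second term contributes at most $2LM/h_0$ at level $0$, and at most $2M\sum_{\ell\ge1}h_\ell^2\le2M$ over the other levels. Since $\sum_\ell h_\ell\le2\sqrt\epsilon$,
$$\sum_e\frac{q(e)\,\mathrm{mom}(e)}{w(e)}\le\frac{164LM}{\sqrt\epsilon}+\frac{80L^2\Lambda}\epsilon.$$
Multiplying by $\eta$ gives at most $41\epsilon M+80\epsilon M$. ∎

### A.4 Proof of Lemma 4.6

**Regret Bound.** We follow the usual analysis of follow-the-regularized-leader. Let $\mathsf B$ be the Bregman divergence of $\Psi$. First-order optimality of $\bar q^t$ gives
$$\Psi_{t+1}(\bar q^{t+1})\ge\Psi_t(\bar q^t)+\mathsf B(\bar q^{t+1},\bar q^t)+\eta\langle\hat f^t,\bar q^{t+1}\rangle.$$
Summing over $t$ and using $\Psi_{T+1}(q)\ge\Psi_{T+1}(\bar q^{T+1})$, we get
$$\eta\sum_t\langle\hat f^t,\bar q^t-q\rangle\le\Psi(q)-\Psi(\bar q^1)+\sum_t\Big[\eta\langle\hat f^t,\bar q^t-\bar q^{t+1}\rangle-\mathsf B(\bar q^{t+1},\bar q^t)\Big].$$
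By Lemma 3.2, $\sum_ew(e)(q(e)+\xi)\le2ML$ on $\mathcal Q$. So $\Psi$ varies by at most $2ML\ln(2/\xi)$ on $\mathcal Q$.

For $a,a'>0$ and $|s|\le1$, maximizing over $a'$ shows that
$$s(a-a')-\Big(a'\ln\frac{a'}a-a'+a\Big)\le a\big(\exp(-s)-1+s\big)\le as^2.$$
Apply this to each edge with $a=\bar q^t(e)+\xi$, $a'=\bar q^{t+1}(e)+\xi$ and $s=\eta\hat f^t(e)/w(e)$. Lemma 4.5(a) gives $|s|\le1$. We obtain
$$\sum_t\langle\hat f^t,\bar q^t-q\rangle\le\frac{2ML\ln(2/\xi)}\eta+\eta\sum_{t,e}\frac{(\bar q^t(e)+\xi)\hat f^t(e)^2}{w(e)}.$$
Now replace $\bar q^t$ on the left, and $\bar q^t+\xi$ on the right, by $q^t$. By Lemma 4.5(a), this costs at most $3\xi\sum_ew(e)/\eta\le6\epsilon M$ per round.

**Time Complexity.** We use the following guarantee (Jaggi, 2013, Theorem 1). Suppose a convex function has a $C$-Lipschitz gradient on a compact convex set of Euclidean diameter $d$. Then $k$ Frank–Wolfe steps give objective error at most $2Cd^2/(k+2)$. Each step requires one gradient evaluation and one linear minimization.

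On $\mathcal Q$, the Hessian of $\Psi_t$ is diagonal with entries in $[1/2,2M/\xi]$, and $d^2\le|\mathcal E|$. So $k=\lceil16M|\mathcal E|/\xi^3\rceil=\mathrm{poly}(M,T)$ steps give error at most $\xi^2/4$. By strong convexity, the iterate is within distance $\xi$ of $\bar q^t$.

Theorem 4.1 performs each linear minimization. If we start at a vertex, the iterate is an explicit mixture of at most $k+1$ vectors $\mathbf 1_{\mathbf b}$. We take this mixture as $\mu^t$. ∎

## B. Omitted Proof from Section 5

**Proof of Lemma 5.3.** Let $\Phi=\sum_j\phi_j$, which is at least $M/4$. Define
$$Y_k=\frac1{T\Phi}\sum_{t=1}^T\ \sum_{j:\,b^t_j=p_k}\phi_j.$$
Then $Y_k\ge0$ and $\sum_kY_k\le1$. Comparing with the constant bid $p_k\le1/2$ in (6) gives
$$R_k\ge\frac{\Delta MT}8\,(1-\mathbb E_kY_k).$$
By Pinsker's inequality, $\mathbb E_kY_k\le\mathbb E_0Y_k+\sqrt{\mathrm{KL}(P_0\|P_k)/2}$. By Jensen's inequality, the average of the right side over $\mathcal K$ is at most $\frac12+\frac14$. So $\mathbb E_kY_k\le3/4$ for some $k\in\mathcal K$. ∎

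## C. Omitted Proofs from Section 6

### C.1 Proof of Theorem 6.1

Use the instances of Section 5 with
$$K=4\lceil T^{1/3}\rceil,\qquad \Delta=\frac{T^{-1/3}}{100},\qquad \mathcal K=\{K/2+1,\dots,K\}.$$
Then $\Delta K\le8/100<1/12$. Rounding bids down to the prices $p_i$ preserves their form.

The allocation of a bid $(p,\dots,p,0,\dots,0)$ is affected by an instance $k\in\mathcal K$ only if $p=p_k>1/4$. In that case, its only possible price step goes from $p$ to $0$. At this step, $\pi_j^0\ge p/3\ge1/12$, so $I_j\le12\Delta^2$. The other two cases in the proof of Lemma 5.2 are unchanged. Hence
$$\sum_{k\in\mathcal K}\mathrm{KL}(\pi^0\|\pi^k)\le2(15+12)\Delta^2=54\Delta^2.$$
By the chain rule, the average of $\mathrm{KL}(P_0\|P_k)$ over $\mathcal K$ is at most $108\Delta^2T/K<1/8$. Lemma 5.3 gives $R_k\ge MT^{2/3}/3200$ for some $k$. ∎

### C.2 Proof of Theorem 6.2

**The Algorithm.** We do not cap bids, and we take $\theta_j=\beta_j$ for $j\in[M]$. Then $W$ does not depend on the valuation. For each $\mathbf v\in\mathcal V$, define $U_{\mathbf v}$, $f_{\mathbf v}$ and $\hat f_{\mathbf v}$ using $g_j(y)=(v_j-y)^+$. Inequality (2) and Lemma 3.2 still hold. Let
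$$\mathscr B_{\mathbf v}=\{\mathbf b\in\mathscr B_\epsilon:\ b_j\le v_j+\epsilon\text{ for all }j\}.$$
Theorem 4.1 extends to $\mathscr B_{\mathbf v}$: set $C_n=+\infty$ whenever the constraint is violated. Lemma 4.6 therefore applies to the convex hull of $\{\mathbf 1_{\mathbf b}:\mathbf b\in\mathscr B_{\mathbf v}\}$.

Run one copy of UPDATE for each $\mathbf v$, obtaining $\mu^t_{\mathbf v}$ with marginals $q^t_{\mathbf v}$. Compute $\rho$ and $\gamma$ from $q^t=\sum_{\mathbf v}\lambda_{\mathbf v}q^t_{\mathbf v}$. After seeing $\mathbf v^t$, draw $\mathbf b\sim\mu^t_{\mathbf v^t}$, construct $\mathbf y$ as in Algorithm 1, and submit $\mathbf y$. The allocation reveals every $W(j,y_j)$, so we can compute $\hat f^t_{\mathbf v}$ and update every copy.

**Regret Analysis.** Conditionally on the past, $\mathbf b$ has law $\sum_{\mathbf v}\lambda_{\mathbf v}\mu^t_{\mathbf v}$. Given $\mathbf b$, the construction of $\mathbf y$ does not use $\mathbf v^t$. So Lemmas 4.3–4.5 apply with marginals $q^t$, and the numbers $\mathrm{bias}(e)$ and $\mathrm{mom}(e)$ are the same for all copies.

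For $\mathbf b\in\mathscr B_{\mathbf v}$ and $\mathbf y\ge\mathbf b$,
$$\Pi_{\mathbf v}(\mathbf y;\boldsymbol\beta)\ge U_{\mathbf v}(\mathbf y)-\sum_j(y_j-v_j)^+\ge U_{\mathbf v}(\mathbf b)-2\|\mathbf y-\mathbf b\|_1-\epsilon M.$$
By Lemma 4.3, the expected shortfall is at most $7\epsilon M$ per round.

Given a comparator $\mathbf b^*_{\mathbf v}$, round $\mathbf b^*_{\mathbf v}\wedge\mathbf v$ up to $G_n$. The result $\mathbf b^\circ_{\mathbf v}$ lies in $\mathscr B_{\mathbf v}$ and satisfies $\Pi_{\mathbf v}(\mathbf b^*_{\mathbf v};\boldsymbol\beta)\le U_{\mathbf v}(\mathbf b^\circ_{\mathbf v})+\epsilon M$. So the regret against these comparators is at most
$$8\epsilon MT+\sum_{\mathbf v}\lambda_{\mathbf v}\,\mathbb E\sum_t\langle f^t_{\mathbf v},\,q^t_{\mathbf v}-\mathbf 1_{\mathbf b^\circ_{\mathbf v}}\rangle.$$
Apply Lemma 4.6 and the edgewise bounds of Lemma 4.5 to each copy. Since $\sum_{\mathbf v}\lambda_{\mathbf v}q^t_{\mathbf v}=q^t$, the last display is at most
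$$14\epsilon MT+\frac{2ML\ln(2/\xi)}\eta+\mathbb E\sum_{t,e}q^t(e)\Big(\mathrm{bias}^t(e)+\frac{\eta\,\mathrm{mom}^t(e)}{w(e)}\Big).$$
By Lemma 4.5, the final sum is at most $124\epsilon MT$. This is the bound (4) with $138$ in place of $134$, and the theorem follows. ∎
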